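# A UNITARITY CEILING FOR HIGGSLESS ELECTROWEAK SYMMETRY BREAKING

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaluza–Klein gauge bosons can postpone the loss of perturbative unitarity in a theory with no Higgs field. We derive a limit on this delay that holds for every warp factor, all non-negative brane kinetic terms and every linear deconstruction. If $N$ is the number of $W$-like states lighter than $\sqrt s/6$, tree-level coupled-channel unitarity requires both $s\le(2224N+214)v^2$ and $N\le5.19/e^2$. It therefore fails at every energy above 87 TeV, which excludes the 100 TeV regions left open by earlier work. All masses and the hypercharge coupling are kept in the derivation. We also bound the unitarity scale in terms of the $S$ parameter for an arbitrary metric, and extend the argument to holographic composite Higgs models.

---

In the Standard Model, Higgs exchange maintains perturbative unitarity (PU) in the scattering of longitudinal gauge bosons. Higgsless models [1,2] give this task to the Kaluza–Klein (KK) tower of a 5-$d$ gauge theory broken by boundary conditions. For the warped $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ model, Rizzo [3] reported that brane kinetic terms can raise the scale of PU violation from 1.8 TeV by up to a factor of four. He left open whether some undiscovered region of parameter space reaches a scale such as 100 TeV.

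Later work has treated this question one geometry at a time, or by dimensional analysis. A scan of the warped model found no point that passes the experimental cuts and keeps PU much beyond 2 TeV [4]. Coupled-channel bounds were already known for a flat extra dimension [5] and for a moose with $N$ equal links, where the scale grows as $v\sqrt N$ [6]. The closest work to ours is that of Papucci [7], who showed that inelastic channels are essential when the KK states are light. For a flat interval with a brane term he confirmed the $\sqrt N$ law numerically, and found a cutoff below about 5 TeV for KK masses above 500 GeV. For general metrics, the link between the cutoff, $N$ and $S$ has rested on dimensional estimates [8]. We know of no proof that an irregular geometry cannot do parametrically better, and we give one here.

We take from [5,6] the idea of scattering a coherent sum of KK pairs. Combining sum rules with the positivity of squared couplings is the method of the geometric bootstrap [9,10]. The new ingredients are an inequality that ties the couplings of the light modes to the Fermi constant, and lower bounds on the amplitudes that are valid at finite mass.

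The class of models is as follows. With the couplings absorbed into the fields, the TeV-brane condition $A_L=A_R$ joins the two $SU(2)$ bulks into one interval. Let $z$ be the conformal coordinate along it and $g_5(z)$ the local coupling, including the warp factor. Setting $dy=g_5^2\,dz$ and $d\mu=dz/g_5^2$ gives

$$\mathcal L=-\frac14\int F^a_{\alpha\beta}F^{a\alpha\beta}\,d\mu+\frac12\int F^a_{\alpha y}F^{a\alpha}{}_y\,dy,\qquad 0\le y\le L. \tag{1}$$

All three fields are free at $y=0$, where the leptons sit. At $y=L$ the charged fields vanish, while $A^3$ continues into the $B-L$ bulk, an abelian extension of the interval with an action of the same form. The brane terms $\delta_{L,D}$ of [3] are point masses in $\mu$, and $\delta_{Y,B}$ are point masses on the extension.

We allow $\mu$ to be any finite positive measure, and assume for now that every subinterval has non-zero weight. Negative brane terms, which bring tachyons or ghosts [4,8], are excluded. We work at tree level with this action, and so without radion or graviton exchange.

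The charged modes obey $\int\psi_i'\phi'\,dy=m_i^2\int\psi_i\phi\,d\mu$ for all $\phi$ with $\phi(L)=0$. This is the eigenvalue problem of a loaded string [11]. The $\psi_i$ are an orthonormal basis of $L^2(d\mu)$, and the $\pi_i=\psi_i'/m_i$ are one of $L^2(dy)$. The diagonal Green function is

$$G_{Q^2}(y)=\sum_i\frac{\psi_i(y)^2}{m_i^2+Q^2},\qquad G_0(y)=L-y .$$

Muon decay measures $G_0(0)$, and the photon has a flat profile. Hence

$$L=4\sqrt2\,G_F=\frac4{v^2},\qquad \int d\mu\le\frac1{e^2}. \tag{2}$$

By PU we mean that the real part of the tree-level $J=0$ partial-wave matrix has no eigenvalue larger than $1/2$ in magnitude. This is the coupled-channel form of the elastic criterion used in [3,4]. As in [4], an angular cut avoids the photon pole. We take $|\cos\theta|\le x_0$, with any $x_0$ in $[0.99,1)$. The pole plays no part in our bounds, which do not depend on $x_0$.

Our main result is the following. *Let $N$ count the states $W_i^+$, the $W$ included, with $m_i\le M\equiv\sqrt s/6$. If PU holds at $\sqrt s$, then*

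$$s\le(2224\,N+214)\,v^2,\qquad N\le\frac{5.19}{e^2}. \tag{3}$$

*For $v=246.22$ GeV and $e^2\ge4\pi/137.04$ this gives $N\le56$ and $\sqrt s<87$ TeV.*

The derivation starts from two sum rules. For three charged modes $i,j,k$, write $a,b,c$ for the squared masses and $g=\int\psi_i\psi_j\psi_k\,d\mu$ for their overlap. Define

$$\sigma=a+b,\qquad\rho=ab,\qquad\nu=\sigma-c,\qquad H_{ab}=\frac{\nu^2}{4\rho},$$

with $H_{bc}$ and $H_{ca}$ given by permutation. The three mode equations, each tested against the product of the other two modes, give

$$\int\psi_i'\psi_j'\psi_k\,dy=\tfrac12\nu g. \tag{4}$$

Completeness gives $\sum_kg^2=\int\psi_i^2\psi_j^2\,d\mu$. The integral $\int\psi_i\psi_j\psi_i'\psi_j'\,dy$ can be evaluated by expanding $\psi_i\psi_j$ in the $\psi_k$, or by expanding $\psi_i'\psi_j$ and $\psi_i\psi_j'$ in the $\pi_k$:

$$\frac14\int(\psi_i^2)'(\psi_j^2)'\,dy=\frac12\sum_kg^2\nu=\sum_kg^2\,\frac{c^2-(a-b)^2}{4c}. \tag{5}$$

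The last equality is the known inelastic sum rule [1,12],

$$\sum_kg^2\,\frac{R_{ab}}c=0,\qquad R_{ab}=3c^2-2c\sigma-(a-b)^2. \tag{6}$$

The second rule has two summed indices:

$$\psi_i(0)^2=\sum_{j,k}g^2\,\frac{T_a}{bc},\qquad T_a=a(b+c)-(b-c)^2. \tag{7}$$

To prove it, note from (4) that $(b-c)g=\int\psi_i'(\psi_j'\psi_k-\psi_j\psi_k')\,dy$. Since $\psi_k/m_k=-\int_y^L\pi_k$, the numbers $(b-c)g/\sqrt{bc}$ are the coefficients of $\psi_i'(\min(y,y'))\,\mathrm{sgn}(y-y')$ in the basis $\pi_j(y)\pi_k(y')$. Their squares therefore sum to $2\int\psi_i'^2(L-y)\,dy$. Also $\sum_{j,k}g^2/b=\int\psi_i^2G_0\,d\mu$. The sum in (7) thus converges absolutely to

$$2a\int\psi_i^2(L-y)\,d\mu-2\int\psi_i'^2(L-y)\,dy .$$

The mode equation with $\phi=(L-y)\psi_i$ shows that this equals $\psi_i(0)^2$.

We also need a bound on $G=G_{Q^2}$. Write $G=u_1u_2$, where $du'=Q^2u\,d\mu$, the solutions $u_1,u_2$ obey the left and right boundary conditions, and their Wronskian is one. The standard identities

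$$G'^2=1+4Gu_1'u_2',\qquad dG'=2u_1'u_2'\,dy+2Q^2G\,d\mu$$

follow. Multiply the second by $G$ and integrate, using $G'(0^-)=-1$ and $G(L)=0$. The result is

$$4Q^2\!\int G^2d\mu=L+2G(0)-3\!\int G'^2dy\ \le\ L+2G(0). \tag{8}$$

These relations force the couplings of the light modes to grow with $M$. Call a mode light if $m_i\le M$ and heavy otherwise. Let $\sum'$ run over light $i,j$ and all $k$, and define

$$X_T={\sum}'g^2,\qquad X_L={\sum}'g^2H_{ab}\,\chi,\qquad\chi=\min(1,M^2/c).$$

Let $\bar g^2=M^2G_{M^2}(0)$ be the effective weak coupling at $y=0$ at the scale $M$. We claim that, for every $\mu$ and $M$,

$$\tfrac34M^2L\ \le\ 24X_L+8X_T+\tfrac52\bar g^2. \tag{9}$$

To show this, use units $M=1$ and put $f_a=\max(1-a,0)$. Equations (6) and (7) give

$$3\sum_if_a\frac{\psi_i(0)^2}a=\sum_{i,j,k}g^2\frac K{abc},\qquad K=\sum_{\rm cyc}\left(f_aT_a+2f_af_bR_{ab}\right), \tag{10}$$

with all sums absolutely convergent. The function $K$ is symmetric and vanishes when all three modes are heavy. We bound it in each of the other three cases.

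*Three light modes.* The cyclic sums obey

$$\sum(T_a+2R_{ab})=0,\quad\sum aT_a=6abc,\quad\sum\sigma R_{ab}=-2\sum c\nu^2,\quad2\sum\rho R_{ab}=-\sum\sigma c\nu^2 .$$

So $K=\sum(4-\sigma)c\nu^2-6abc$, and

$$K/abc\le16\,(H_{ab}+H_{bc}+H_{ca}). \tag{11}$$

*Two light modes*, $a,b\le1<c$. With $\tau=c-\sigma$,

$$K=(4-5\sigma+6\rho)\tau^2+[7\sigma(1-\sigma)+(8\sigma-2)\rho]\,\tau+(12-10\sigma+8\rho)\rho .$$

We show that $D(\tau)=6\tau^2+8\rho(\tau+\sigma)-K$ is non-negative, using $4\rho\le\sigma^2$.

If $\sigma\le1$, then $\tau\ge\tau_0=1-\sigma\ge0$ and $D$ is convex. At the endpoint,

$$D'(\tau_0)=\tau_0(4+3\sigma)+\rho(2-4\tau_0)\ge0,$$

$$D(\tau_0)=2\tau_0^3+\rho(6-16\tau_0+2\tau_0^2-8\rho)\ge2\tau_0^3+4\rho(1-3\tau_0).$$

The last expression is non-negative for $\tau_0\le1/3$. For larger $\tau_0$ it is at least $2\tau_0^3-\frac49(3\tau_0-1)$, whose minimum is $(12-8\sqrt2)/27>0$.

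If $\sigma>1$, put $\varphi=f_af_b$. Then $0\le\varphi\le1/4$ and $\sigma\varphi-\rho=(\sigma-1)(\rho-\sigma)\le0$. The three coefficients in $K$ satisfy

$$6\varphi-(2-\sigma)\le\tfrac32,\qquad-\rho\le7\sigma\varphi-(2-\sigma)\rho\le7\rho,\qquad(12-10\sigma+8\rho)\rho\le4\rho .$$

Since $-1\le\tau\le c-1$, we have $K\le\frac32\tau^2+(7c-2)\rho$, and again $D\ge0$. For all $\sigma$, therefore,

$$K/abc\le24H_{ab}/c+8. \tag{12}$$

*One light mode*, $a\le1<b,c$. Here

$$K/abc=f_aT_a/abc\le f_a(1/b+1/c). \tag{13}$$

Inserting (11)–(13) into (10) and dividing by three gives

$$\sum_if_a\frac{\psi_i(0)^2}a\le24X_L+8X_T+2\int n_f\sum_{j\ \rm heavy}\frac{\psi_j^2}b\,d\mu,\qquad n_f=\sum_if_a\psi_i^2 .$$

For heavy modes $1/b\le2/(1+b)$, and for light modes $1/(1+b)\ge f_b$. The heavy sum is thus at most $2(G_1-n_f)$. By (8), the last term is at most

$$\int4n_f(G_1-n_f)\,d\mu\le\int G_1^2\,d\mu\le\tfrac14L+\tfrac12G_1(0).$$

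On the left, $f_a/a\ge1/a-2/(1+a)$, so the sum is at least $L-2G_1(0)$. This proves (9).

The next step is to bound $X_T$ and $X_L$ by physical amplitudes. We use $W_i^+W_i^+\to W_j^+W_j^+$ with $i,j$ light, a process with no $s$-channel resonances. Change to units $\sqrt s=2$, so that $a,b\le M^2=1/9$. The momenta are $p_{1,2}=(1,\pm p\hat n)$ and $p_{3,4}=(1,\pm p'\hat n')$. Put

$$x=\hat n\cdot\hat n',\qquad P=pp',\qquad\omega=p^2+p'^2=2-\sigma,$$

$$\vec q=p\hat n-p'\hat n',\qquad\vec\Pi=p\hat n+p'\hat n',\qquad d=c+q^2=2-2Px-\nu .$$

Then $P^2=1-\sigma+\rho$ and $\Pi^2=\omega+2Px\le4$.

Take real polarizations, with $\epsilon_2,\epsilon_4$ the spatial reflections of $\epsilon_1,\epsilon_3$. The amplitude is $-\mathcal A(x)-\mathcal A(-x)$, where $\mathcal A$ is $t$-channel neutral exchange minus the contact term $C\int\psi_i^2\psi_j^2\,d\mu$. The Yang–Mills vertices give

$$J=(\epsilon_1\!\cdot\epsilon_3)(p_1+p_3)-2(\epsilon_1\!\cdot p_3)\epsilon_3-2(\epsilon_3\!\cdot p_1)\epsilon_1,$$

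$$C=(\epsilon_1\!\cdot\epsilon_2)(\epsilon_3\!\cdot\epsilon_4)-(\epsilon_1\!\cdot\epsilon_4)(\epsilon_2\!\cdot\epsilon_3).$$

No energy is transferred, and the current at the other vertex is $(J_0,-\vec J)$. In unitary gauge, a vector of squared mass $c$ therefore contributes its squared coupling times

$$\frac{J_0^2+\vec J^{\,2}+(\vec q\cdot\vec J)^2/c}d=\max_A\Phi(A),$$

$$\Phi(A)=2J_0A_0+2\vec J\cdot\vec A-dA_0^2-c\vec A^{\,2}-|\vec q\times\vec A|^2 .$$

The photon couples only for $i=j$, where $\vec q\cdot\vec J=0$. The sum over the neutral tower is the maximum, over neutral profiles $A(y)$, of

$$2\!\int(J_0A_0+\vec J\cdot\vec A)\psi_i\psi_j\,d\mu-\!\int(A_0'^2+\vec A'^2)\,dy-\!\int(q^2A_0^2+|\vec q\times\vec A|^2)\,d\mu .$$

The last two integrals include the abelian extension. Restricting to profiles that vanish for $y\ge L$ can only lower the maximum, and these profiles are spanned by the charged modes. So, for any hypercharge sector,

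$$\mathcal A_{ij}\ \ge\ \sum_kg^2\left[\max_A\Phi(A)-C\right]. \tag{14}$$

Write $\langle\cdot\rangle=\frac12\int_{-x_0}^{x_0}dx$. Including the factors for identical particles, the $J=0$ matrix is $-\sqrt{pp'}\,\langle\mathcal A_{ij}\rangle/16\pi$. Its expectation value in the state with components proportional to $p_i^{-1/2}$ must not exceed $1/2$ in magnitude. For each of the two polarization states used below, PU thus requires

$$\sum_{i,j\ \rm light}\langle\mathcal A_{ij}\rangle\le8\pi\sum_{i\ \rm light}\frac1{p_i}\le8\pi\sqrt{9/8}\,N<26.66\,N. \tag{15}$$

Consider first the transverse state $2^{-1/2}\sum_{\hat e}|\hat e,\hat e\rangle$, where $\hat e$ runs over two orthogonal linear polarizations. For given initial and final $\hat e,\hat e'$,

$$J_0^2+\vec J^{\,2}=(\hat e\cdot\hat e')^2(4+\Pi^2)+4p'^2(\hat e\cdot\hat n')^2+4p^2(\hat e'\cdot\hat n)^2,\qquad C=1-(\hat e\cdot\hat e')^2 .$$

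Half the sum over $\hat e,\hat e'$ turns $C$ into $(3-x^2)/2$. Since $P\le1$ and $\omega\ge2P$, it turns the squared current into

$$\tfrac12(1+x^2)(4+\Pi^2)+4\omega(1-x^2)\ \ge\ P\,(11+x-5x^2+x^3)>0 .$$

Equation (5) shows that

$${\sum}'g^2\frac\nu P=\frac12\int\Big[\Big(\sum_{i\ \rm light}\psi_i^2/p_i\Big)'\Big]^2dy\ge0 .$$

With $P\ge8/9$, this gives $\sum'g^2d/P\le(\frac94-2x)X_T$. The Cauchy–Schwarz inequality then gives $\sum'g^2P/d\ge X_T/(\frac94-2x)$. By (14),

$$\frac1{X_T}\sum_{i,j}\mathcal A^T_{ij}\ge\frac{11+x-5x^2+x^3}{9/4-2x}-\frac{3-x^2}2=\frac{3697/512}{9/4-2x}+\frac{23}{128}+\frac{31x}{16}.$$

The even part of the right side is positive, so its integral is smallest at $x_0=0.99$:

$$\sum_{i,j}\langle\mathcal A^T_{ij}\rangle\ge\Big(\frac{3697}{2048}\ln\frac{47}3+0.99\cdot\frac{23}{128}\Big)X_T\ge5.14\,X_T. \tag{16}$$

For the longitudinal state, $\epsilon_1=(p,\hat n)/\sqrt a$ and $\epsilon_3=(p',\hat n')/\sqrt b$. Let $\vec B=p'\hat n+p\hat n'-\frac12P\vec\Pi$. Up to an irrelevant overall sign of $J$,

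$$\sqrt\rho\,J_0=2P-2(1-\sigma)x,\qquad\sqrt\rho\,\vec J=2\vec B-x\vec\Pi,\qquad\rho C=(2-a)(2-b)-(P+x)^2 .$$

The products we need are

$$\vec B\cdot\vec\Pi=\tfrac12P(2+\sigma)+(1-\rho)x,\qquad\vec q\cdot\vec\Pi=b-a,\qquad\vec q\cdot\vec B=(b-a)(x-\tfrac12P),$$

$$\vec q\times\vec\Pi=2P\,\hat n\times\hat n',\qquad\vec q\times\vec B=(1-\rho)\,\hat n\times\hat n',\qquad B^2_{\rm even}=1-\rho-\tfrac14P^2(2+\sigma),$$

where "even" refers to $x\to-x$. The large gauge cancellations are handled by evaluating $\Phi$ on the trial field $A^{(0)}+\lambda V$, with

$$\sqrt\rho\,A^{(0)}=\Big(P,\ \vec B+\frac{P(a-b)}{2c}\,\vec q\Big),\qquad V=\big(\tfrac12\Pi^2,\ \vec\Pi\big).$$

At $\lambda=0$ the even part of $\rho(\Phi-C)$ is

$$\begin{aligned}&P^2(2+\nu)+(4-c)B^2_{\rm even}-2(1-\rho)x^2-(1-\rho)^2(1-x^2)\\&\quad+P^2(a-b)^2\Big(\frac{2+\sigma}{4c}-\frac12\Big)-(2-a)(2-b)+P^2+x^2 .\end{aligned}$$

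Under $\sum_kg^2$, the rule (6) allows us to replace $(a-b)^2/c$ by $3c-2\sigma$. The even part of $\Phi-C$ then reduces to

$$\xi\,\frac\nu\rho-\sigma+\rho(1+x^2),\qquad\xi=a^2(1-b)+b^2(1-a). \tag{17}$$

The same rule allows us to replace $\nu/\rho$ by $-(H_{ab}-1)/c$, which is symmetric in $a,b,c$. For light $k$ this symmetry gives

$$\xi\,\frac{H_{ab}-1}c=a(1-b)(H_{bc}-1)+b(1-a)(H_{ca}-1)\le\tfrac19(H_{bc}+H_{ca}).$$

For heavy $k$ the left side is at most $\frac29\chi H_{ab}$. The total contribution of (17) is therefore at least $-\frac29(X_L+X_T)$.

Turning on $\lambda$ adds to $\Phi$ the linear term

$$\frac{2\lambda}{\sqrt\rho}\Big[\tfrac12\Pi^2(P\nu+2\rho x)+\big(\nu\,\vec B\cdot\vec\Pi-\rho x\Pi^2\big)\Big]=\frac{2\lambda\nu}{\sqrt\rho}\,(2P+\omega x),$$

whose two pieces come from the time and space components. It subtracts a quadratic term no larger than $\lambda^2d\,\Pi^2(1+\Pi^2/4)\le2\lambda^2d\,\Pi^2$. Choose $\lambda=\nu/(2\sqrt\rho\,d)$ for $|x|\le0.99$, and $\lambda=0$ otherwise. With $\delta=|p-p'|$, the net gain is at least

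$$\frac{H_{ab}}d\left[4P(1+x)+\delta^2(4x-2)\right].$$

Since $\delta<0.058$, the bracket is at least $4P(0.99+x)$. Also $P-\frac89\ge\delta\min(p,p')\ge8\delta^2$, so

$$\chi d\le\tfrac19+\delta^2+2P(1-x)\le2P\big(\tfrac{17}{16}-x\big).$$

The angular average of the gain is thus at least $\chi H_{ab}$ times

$$\int_{-0.99}^{0.99}\frac{0.99+x}{17/16-x}\,dx=2.0525\ln\frac{2.0525}{0.0725}-1.98>4.88 .$$

Adding the contribution of (17), we obtain

$$\sum_{i,j}\langle\mathcal A^L_{ij}\rangle\ge4.65\,X_L-\tfrac29X_T. \tag{18}$$

The last quantity in (9) is $\bar g$, which lepton scattering controls. The amplitude for $\nu_\mu e_L\to\mu_L\nu_e$ has magnitude $s\,G_{Q^2}(0)$, with $Q^2=-t$. Because $Q^2G_{Q^2}(0)$ increases with $Q^2$, PU requires

$$\frac12\ge\frac1{16\pi}\int_{M^2}^{0.995s}G_{Q^2}(0)\,dQ^2\ge\frac{\bar g^2}{16\pi}\ln35.8,$$

so $\bar g^2\le7.1$. Equations (15), (16) and (18) give $X_T\le5.19N$ and $X_L\le5.99N$. Then (9) becomes

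$$\tfrac34M^2L\le185.3\,N+\tfrac52\bar g^2\le185.3\,N+17.8 . \tag{19}$$

The left side is $s/12v^2$, so this is the first inequality in (3). For the second, let $n(y)=\sum_{\rm light}\psi_i^2$. Then $N=\int n\,d\mu$ and $X_T=\int n^2d\mu$. Cauchy–Schwarz and (2) give $N^2\le X_T/e^2\le5.19N/e^2$, which completes the proof.

Several variants of the model are covered by the same argument. A linear moose is the case where $\mu$ consists of point masses. Add $\varepsilon\,dy$ to $\mu$ and let $\varepsilon\to0$. The light eigenvalues are simple, and the light modes and spacelike Green functions converge uniformly. The amplitudes therefore converge, and (3) holds in the limit.

If the leptons are delocalized [13], $4\sqrt2G_F$ is an average of the Green function $L-\max(y,y')$, so $L\ge4/v^2$. Then (3) still holds provided $\bar g^2\le7.1$. In this case that condition is an assumption, though a mild one, since the Standard Model value is about 0.42.

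If the $B-L$ coupling is switched off with the charged sector held fixed, the isosinglet channel becomes available. Its amplitudes are $-2$ times those used above. The coefficients 2224 and 5.19 in (3) are halved, and the ceiling falls to 44 TeV.

Any further limit on $N$ also lowers the ceiling. In the warped model of [3], $g_5^2(z)\propto z$ on $R\le z\le R'$ in each $SU(2)$ bulk. Imposing Dirichlet conditions at $y=0$ and on the TeV brane removes at most two light modes. Each bulk then has the spectrum of $-\partial_z^2+3/(4z^2)$, so $N\le2+2M(R'-R)/\pi$.

For any ratio of bulk couplings, direct integration gives $L\int d\mu\ge2(R'^2-R^2)\ln(R'/R)$. With $\ln(R'/R)=35.4$, as in [4], (2) implies $R'-R\le3.19\ {\rm TeV}^{-1}$. Hence $N\le2+0.339\sqrt s/{\rm TeV}$. With (3), this gives $\sqrt s<52$ TeV for all $\kappa=g_R/g_L$ and all non-negative $\delta_{B,D,L,Y}$, with hypercharge included.

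The conflict with precision data can likewise be stated for any metric. For leptons at $y=0$, the leading tree-level $S$ parameter is

$$S=16\pi\int\frac yL\Big(1-\frac yL\Big)d\mu ,$$

which is Eq. (18) of [14] in our notation. Put $h=e^2LS/16\pi$ and $w=(y+h)(L+h-y)/(L+2h)$. Then $w\le y(L-y)/L+h$, and with $\alpha=e^2/4\pi$,

$$\int w\,d\mu\le\frac{LS}{8\pi},\qquad\int_0^L\frac{dy}w=2\ell,\qquad\ell\equiv\ln\Big(1+\frac4{\alpha S}\Big).$$

The heaviest light mode has $N-1$ intervals $I=(y_1,y_2)$ between consecutive zeros, counting the zero at $L$. On each of them the diagonal Dirichlet Green function is

$$G_I(y)=\frac{(y-y_1)(y_2-y)}{y_2-y_1}=\frac{2w(y)}{\coth(\Delta_1/2)+\coth(\Delta_2/2)}\le\frac{w(y)}4\int_I\frac{dy}w ,$$

where $\Delta_{1,2}$ are the integrals of $1/w$ over the parts of $I$ on either side of $y$.

Each interval has a Dirichlet eigenvalue no larger than $M^2$, so the trace $\int_IG_I\,d\mu$ is at least $1/M^2$. Taking square roots, summing over the intervals and applying Cauchy–Schwarz gives $(N-1)^2\le M^2LS\ell/16\pi$. By (19) the right side is at most $5S\ell\,(N+0.1)$. Therefore

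$$N\le2.1+5S\ell,\qquad\sqrt s\le17.3\ {\rm TeV}\,\Big[1+2.3\,S\ln\Big(1+\frac4{\alpha S}\Big)\Big]^{1/2}. \tag{20}$$

Up to the logarithm and the additive constant, this proves for every metric the expectation of [8] that $S$ must grow in proportion to the number of weakly coupled KK states.

The observed Higgs boson excludes strictly Higgsless models, but the argument carries over to $SO(5)/SO(4)$ composite Higgs models [15], in the usual limit where the elementary electroweak couplings are switched off. Put the UV brane at $y=0$ and the IR brane at $y=L$. Take our gauge algebra to be the rotations of the directions 1, 2 and 5. Its charged generators are broken at $y=L$ and its neutral generator is not, as (14) requires.

The UV Dirichlet condition is the limit $\mu(\{0\})\to\infty$. In this limit $\bar g\to0$, and the longitudinal part of the lowest mode becomes a component of the Higgs doublet. Now $L=1/f_H^2$, where $f_H$ is the Goldstone decay constant. The bulk contribution to the weak coupling $g_w$ limits the weight of $\mu$ on $y>0$ to $2/g_w^2$, the factor 2 being the embedding index relative to $SU(2)_L$. Bessel's inequality gives $\mu(\{0\})\,n(0)\le1$, so $(N-1)^2\le2X_T/g_w^2$. For any metric or linear deconstruction, PU then requires

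$$\sqrt s\le95\,f_H\sqrt N,\qquad N\le2+10.4/g_w^2 . \tag{21}$$

To summarize, longitudinal scattering requires the number of light KK states to grow in proportion to $s$, while transverse scattering limits that number to a multiple of $1/e^2$. These are the powers found in the uniform models of [5,6], and no choice of geometry improves on them. Our constants are not optimal, and a direct calculation in a particular model will generally give a much lower scale, as in [4,7]. The bound also concerns the coupled channels, and says nothing about elastic $W_L^+W_L^-$ scattering taken alone. It does, however, cover the whole class at once: no Higgsless model of the form (1) with non-negative kinetic terms remains perturbatively unitary at 100 TeV.
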